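\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Two-Phase Flows with Phase Transitions]
{Stability in Incompressible Two-Phase Flows with Phase Transitions and Non-Equal Densities:\\ A Proof by Entropy}
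\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss, Shimizu and Wilke proved that an equilibrium of the incompressible two-phase flow with phase transitions and non-equal densities is stable exactly when its interface is connected, and that solutions which stay near an equilibrium converge. We give a shorter proof, in the same $L_p$-setting and under the same assumptions. The spectral analysis is replaced by one compactness argument, the entropy balance and the isoperimetric inequality. The required maximal regularity is derived from the one-phase Stokes problem.
\end{abstract}

\maketitle

\section{Introduction}

Two incompressible phases with constant densities $\rho_1,\rho_2>0$ fill a bounded domain $\Omega\subset\R^n$, $n\ge2$, whose boundary is of class $C^{3-}$. Phase $i$ occupies $\Omega_i(t)$, and the interface $\Gamma(t)=\pd\Omega_1(t)$ is a compact hypersurface inside $\Omega$. We write $\nu_\Gamma$ for its normal pointing into $\Omega_2$, $V_\Gamma$ for its normal velocity, $H_\Gamma=-\dv_\Gamma\nu_\Gamma$, $P_\Gamma=I-\nu_\Gamma\otimes\nu_\Gamma$, and $\jp{f}=f_2-f_1$. The unknowns are $\Gamma$, the velocity $u$, the pressure $\pi$, the temperature $\theta$ and the phase flux $j$.

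Each phase has a free energy $\psi(\theta)$, a viscosity $\mu(\theta)$ and a heat conductivity $d(\theta)$; the phase index is usually suppressed. We put
\[
\eta=-\psi',\quad \epsilon=\psi+\theta\eta,\quad \kappa=\epsilon'=\theta\eta',\quad l=-\theta\jp{\eta},\quad T=2\mu D(u)-\pi I,
\]
where $D(u)$ is the symmetric part of $\nabla u$. With a constant surface tension $\sigma$, the equations in $\Omega\setminus\Gamma(t)$ are
\begin{equation}\label{bulk}
\begin{aligned}
\rho(\pd_tu+u\cdot\nabla u)&=\dv T,\qquad \dv u=0,\\
\rho\kappa(\pd_t\theta+u\cdot\nabla\theta)&=\dv(d\nabla\theta)+2\mu|D(u)|^2,
\end{aligned}
\end{equation}
with $u=0$ and $\pd_\nu\theta=0$ on $\pd\Omega$. On $\Gamma(t)$ we have $\jp\theta=0$ and
\begin{gather}
P_\Gamma\jp{u}=0,\qquad P_\Gamma\jp{2\mu D(u)}\nu_\Gamma=0,\qquad \jp{d\pd_{\nu_\Gamma}\theta}+lj=0,\label{compat}\\
\begin{gathered}
\jp{T\nu_\Gamma\cdot\nu_\Gamma}+\sigma H_\Gamma=\jp{1/\rho}j^2,\qquad
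\jp{T\nu_\Gamma\cdot\nu_\Gamma/\rho}=\jp\psi+\jp{1/2\rho^2}j^2,\\
V_\Gamma=\jp{\rho u\cdot\nu_\Gamma}/\jp\rho .
\end{gathered}\label{normal}
\end{gather}
Here $j=\jp{u\cdot\nu_\Gamma}/\jp{1/\rho}$, so that $u_i\cdot\nu_\Gamma=V_\Gamma+j/\rho_i$. This is problem (1.1)--(1.3) of \cite{PSW}, with the flux eliminated as is done there. Total energy and total entropy are
\[
{\sf E}=\int_\Omega\rho\big(\tfrac12|u|^2+\epsilon(\theta)\big)\,dx+\sigma|\Gamma|,\qquad \Phi=\int_\Omega\rho\,\eta(\theta)\,dx .
\]

The \emph{state manifold} $\cSM$ consists of all $(u,\theta,\Gamma)$ with $\Gamma\in W^{3-2/p}_p$, $(u,\theta)\in W^{2-2/p}_p(\Omega\setminus\Gamma)^{n+1}$ and $\theta>0$ which satisfy $\dv u=0$, $\jp\theta=0$, \eqref{compat} and the conditions on $\pd\Omega$. Solutions are the $L_p$-solutions of \cite{PSW}. Their regularity and the topology of $\cSM$ are recalled in Section 2.

The set $\cE$ of \emph{non-degenerate equilibria} consists of the states $(0,\theta_*,\Gamma_*)$ in which $\theta_*$ is constant and $\Gamma_*$ bounds finitely many disjoint closed balls in $\Omega$ of one radius $R$. Their pressure $\pi_*$ is constant in each phase, and \eqref{normal} determines it. The main stability result of \cite{PSW}, Theorem 5.2 there, is the following.

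\begin{theorem}\label{main}
Let $p>n+2$, $\sigma,\rho_1,\rho_2>0$ and $\rho_1\ne\rho_2$. Let $\psi_i\in C^3(0,\infty)$ and $\mu_i,d_i\in C^2(0,\infty)$, with $\kappa_i,\mu_i,d_i>0$. Then the following holds in the topology of $\cSM$.

{\bf (i)} An equilibrium $(0,\theta_*,\Gamma_*)\in\cE$ is stable if and only if $\Gamma_*$ is connected.

{\bf (ii)} Every solution which starts sufficiently near a stable equilibrium is global and converges to some stable equilibrium.

{\bf (iii)} Every solution which starts and stays sufficiently near an unstable equilibrium is global and converges to some unstable equilibrium.
\end{theorem}

The proof in \cite{PSW} has three parts. Maximal regularity is obtained from the boundary symbol of \cite{PrSh}, a localization and two homotopies. The spectrum of the linearization is located by means of three Neumann-to-Dirichlet operators, which requires two Lopatinskii determinants. Finally $\cSM$ is parameterized over its tangent space, and the generalized principle of linearized stability \cite{PSZ} is adapted to it. The later treatments known to us, \cite{PSSW} and the monograph \cite{PS}, follow the same strategy.

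We dispense with the second and third parts. Let $\delta$ be the distance to $\cE$, and let $\cD$ be the entropy by which a state falls short of the equilibrium with the same mass and energy. Over one time step we show
\[
\delta_{k+1}^2\le\tfrac12\delta_k^2+K(\cD_k-\cD_{k+1}),\qquad |\cD_k|\le C\delta_k^2 .
\]
So a solution converges if $\cD$ stays nonnegative, and it escapes if $\cD$ becomes negative. The isoperimetric inequality decides the sign. For the first part we use that, as $\rho_1\ne\rho_2$, the conditions \eqref{normal} prescribe the normal stress on each side separately. The two Stokes problems then interact only through a tangential symbol with visibly positive real part. Surface tension is handled by an explicit vector field.

We quote only standard facts on function spaces and the three linear results listed in Section 7.1. In particular, local well-posedness near $\cE$ is proved here. The eigenvalue count of \cite{PSW} and its existence theory far from equilibrium are neither used nor reproved.

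Several ideas are borrowed. The balance laws and the variational description of the equilibria are from \cite{PSSS,PSW}. Our iteration is a {\L}ojasiewicz--Simon argument \cite{Si} in the form of a difference inequality, as in Nakao \cite{Na}; for instability of non-minimizers compare \cite{AK}. Energy methods were applied to the Stefan problem in \cite{Ha}, and the {\L}ojasiewicz--Simon method to a diffuse interface flow in \cite{GLW}. Lemma \ref{obs} is a compactness--uniqueness argument of the kind used in control theory. The change of variables goes back to Beale \cite{Be}. Lemma \ref{shift} is a version of the quasinilpotence of compact Volterra operators, and the field in Section 7.4 is modelled on Lamb's solution of the stationary Stokes system.

Section 2 fixes coordinates, and Section 3 contains local well-posedness. Section 4 provides the linear estimate which replaces the spectral analysis. Theorem \ref{main} is proved in Section 5, and a convergence result is deduced in Section 6. The proof of maximal regularity is postponed to Section 7.

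\section{Transformation to a Fixed Domain}

Fix $e_*=(0,\theta_*,\Sigma)\in\cE$, where $\Sigma$ consists of $m$ spheres $\Sigma_k$ of radius $R$. Let $G_1,G_2$ be its phases, and note that $G_2$ is connected. Write $\nu=\nu_\Sigma$ and $P=P_\Sigma$. For $J=(0,a)$ put
\begin{align*}
\XX&=H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma)),\\
\YY_D&=W^{1-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{2-1/p}_p(\Sigma)),\\
\YY_N&=W^{1/2-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{1-1/p}_p(\Sigma)),\\
\PP&=\{\varpi:\ \nabla\varpi\in L_p(J\times(\Omega\setminus\Sigma)),\ \varpi_1|_\Sigma,\varpi_2|_\Sigma\in\YY_N\},\\
\HH&=\{h\in L_p(J;W^{3-1/p}_p(\Sigma)):\ \pd_th\in\YY_D\}.
\end{align*}
A left subscript $0$ indicates the initial value zero.

We use the following standard consequences of $p>n+2$. The spaces $\XX,\YY_D,\YY_N$ are Banach algebras. In each phase, functions in $\XX$ have a bounded continuous gradient and lie in the parabolic Lipschitz space $C^{1/2,1}$. On $J\times\Sigma$ we have $C^{1/2,1}\hookrightarrow\YY_N\hookrightarrow C^\alpha$ for some $\alpha>0$. The one-sided traces map $\XX$ into $\YY_D$, and they map $\nabla\XX$ and $H^1_p(J;L_p)\cap L_p(J;H^1_p)$ into $\YY_N$. The embeddings
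\begin{equation}\label{compact}
\XX\hookrightarrow L_p(J;H^1_p(\Omega\setminus\Sigma)),\qquad \YY_D\hookrightarrow\YY_N,\qquad \HH\hookrightarrow\HH_*
\end{equation}
are compact, where $\HH_*:=H^1_p(J;H^1_p(\Sigma))\cap L_p(J;W^{2-1/p}_p(\Sigma))\hookrightarrow\YY_D$.

Interfaces near $\Sigma$ are graphs $\Gamma=\{x+h(x)\nu(x):x\in\Sigma\}$. Choose a linear extension operator ${\sf ext}$, bounded from $W^{k-1/p}_p(\Sigma)$ to $H^k_p(\Omega)$ for $k=1,2,3$, whose values vanish near $\pd\Omega$. For small $h$ the map $\Xi={\rm id}+{\sf ext}(h\nu)$ is a $C^2$-diffeomorphism of $\bar\Omega$ which takes $\Sigma$ to $\Gamma$. Let $A$ be its Jacobian matrix, and define $v,\varpi,\vartheta$ by
\[
u\circ\Xi=Av/\det A,\qquad \pi\circ\Xi=\pi_*+\varpi,\qquad \theta\circ\Xi=\theta_*+\vartheta .
\]
By the Piola identity, $\dv u=0$ is equivalent to $\dv v=0$. The conditions
\begin{equation}\label{linear}
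\dv v=0,\qquad \jp\vartheta=0,\qquad v=0\ \text{ and }\ \pd_\nu\vartheta=0\ \text{ on }\pd\Omega
\end{equation}
are linear, and we build them into the spaces
\begin{align*}
\EE&=\{w=(v,\varpi,\vartheta,h)\in\XX^n\times\PP\times\XX\times\HH:\ \eqref{linear}\},\\
Z&=\{z=(v,\vartheta,h)\in W^{2-2/p}_p(\Omega\setminus\Sigma)^{n+1}\times W^{3-2/p}_p(\Sigma):\ \eqref{linear}\}.
\end{align*}
Their norms are $\|\cdot\|$ and $|\cdot|$. The part $z$ of $w\in\EE$ lies in $C(\bar J;Z)$, and ${}_0\EE$ is defined by $z(0)=0$.

Near $e_*$, which is now $z=0$, the manifold $\cSM$ is the subset of $Z$ cut out by \eqref{compat}, and the $L_p$-solutions are the solutions in $\EE$. The paper \cite{PSW} uses the pull-back by a Hanzawa transform instead. The two descriptions differ by composition with $C^2$-diffeomorphisms and multiplication by $A/\det A$, so they give the same topology and the same solutions. The regularity of the pressure traces follows from \eqref{normal}.

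For small $w\in\EE$, let $\cG(w)$ consist of the pulled-back residuals of the two evolution equations in \eqref{bulk}, the three conditions \eqref{compat} and the three conditions \eqref{normal}, in this order. In the third and fourth components we replace $P_\Gamma$ by $PA^{\sf T}$, which has the same kernel. The problem becomes $\cG(w)=0$. The target space is
\[
\FF=L_p(J\times\Omega)^{n}\times L_p(J\times\Omega)\times P\YY_D^n\times P\YY_N^n\times\YY_N^3\times\YY_D .
\]
We let ${}_0\FF$ be the subspace in which components three, four and five vanish at $t=0$. Thus $z(0)\in\cSM$ if and only if $\cG(w)\in{}_0\FF$.

\emph{The map $\cG$ is of class $C^1$ near $0$, and $\cG(0)=0$.} Indeed, $h\mapsto A-I$ is bounded and linear from $\HH$ to $\XX$. By the algebra properties, $A^{-1}$ and $u\circ\Xi$ depend analytically on $w$ in $\XX$. The same holds in $\YY_D$ for
\[
\nu_\Gamma=A^{-\sf T}\nu/|A^{-\sf T}\nu|,\qquad V_\Gamma=\pd_th\,\nu\cdot\nu_\Gamma,\qquad\text{and}\quad j,
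\]
and in $\YY_N$ for $H_\Gamma$, which is affine in $\nabla A$. The derivatives $\nabla$ and $\pd_t$ become $A^{-\sf T}\nabla$ and $\pd_t-\pd_t\Xi\cdot A^{-\sf T}\nabla$. So every bulk term is a product of bounded factors and at most one factor in $L_p$. The bulk coefficients $\mu,\mu',d,d',\kappa$ are $C^1$-functions of $\theta$, and they induce $C^1$-maps in the supremum norm. The coefficients $\mu,d,\psi,l$ on $\Sigma$ are $C^2$-functions, and they induce $C^1$-maps in $C^{1/2,1}\hookrightarrow\YY_N$. This proves the claim.

\section{Local Well-Posedness}

\subsection{Principal Linearization}
A star denotes evaluation at $\theta_*$. Put $T_*=2\mu_*D(v)-\varpi I$ and $\mathcal A=-\Delta_\Sigma-(n-1)/R^2=-H_\Gamma'(0)$. The derivative $\LL=\cG'(0)$ has the components
\begin{equation}\label{L}
\begin{gathered}
\rho\pd_tv-\mu_*\Delta v+\nabla\varpi,\qquad \rho\kappa_*\pd_t\vartheta-d_*\Delta\vartheta,\\
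P\jp v,\qquad P\jp{T_*\nu},\qquad \jp{d_*\pd_\nu\vartheta}+l_*\jp{v\cdot\nu}/\jp{1/\rho},\\
\jp{T_*\nu\cdot\nu}-\sigma\mathcal Ah,\qquad \jp{T_*\nu\cdot\nu/\rho}-l_*\vartheta/\theta_*,\qquad \pd_th-\jp{\rho v\cdot\nu}/\jp\rho .
\end{gathered}
\end{equation}

\begin{theorem}\label{maxreg}
There is $a>0$ such that $\LL:{}_0\EE\to{}_0\FF$ is an isomorphism. The map $w\mapsto z(0)$ has a bounded linear right inverse $E:Z\to\EE$.
\end{theorem}

This is proved in Section 7. We fix this $a$. Applying the theorem to $w-Ez(0)$ gives
\begin{equation}\label{apriori}
\|w\|\le C\big(|z(0)|+\|\LL w\|_\FF\big),\qquad w\in\EE .
\end{equation}

Let $S_s$ be the delay: $S_sf(t)=f(t-s)$ for $t>s$, and $S_sf(t)=0$ otherwise. It is a $C_0$-semigroup on ${}_0\YY_N$. It is also one on the space $\EE^0$ of those $w\in{}_0\EE$ for which $\pd_th$ and the pressure traces vanish at $t=0$, and there it commutes with $\LL$.

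\begin{lemma}\label{shift}
In these spaces, every $S_s$-invariant subspace of finite dimension is trivial. Every closed invariant subspace of finite codimension is the whole space.
\end{lemma}

\begin{proof}
On the subspace, or on the quotient, $S_s$ induces a matrix semigroup $e^{sB}$. But $e^{aB}$ is invertible and $S_a=0$.
\end{proof}

Suppose $w\in{}_0\EE$ and $\LL w=0$ on $(0,s)$. The last line of \eqref{L} shows $w\in\EE^0$. Then $\LL S_{a-s}w=0$, so $w=0$ on $(0,s)$ by Theorem \ref{maxreg}. In other words, $\LL^{-1}$ is causal.

\subsection{Local Existence}
Each small $e\in\cE$, together with its pressure, defines a small stationary solution $w_e\in\EE$. From now on, $o(1)$ denotes quantities which tend to zero with $r$.

\begin{proposition}\label{local}
For small $r>0$ and $z_0\in\cSM$ with $|z_0|\le r$, there is a unique solution $w$ on $[0,a]$ with initial state $z_0$. For all $e\in\cE$ with $|e|\le2r$ it satisfies
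\begin{equation}\label{lip}
\|w-w_e\|\le C|z_0-e|,\qquad \|\LL(w-w_e)\|_\FF\le o(1)|z_0-e| .
\end{equation}
\end{proposition}

\begin{proof}
The map $\Psi(w)=w-\LL^{-1}\cG(w)$ is defined for small $w$ with $z(0)=z_0$, and it preserves the initial state. Since $\cG\in C^1$, it has Lipschitz constant $1/2$ on a fixed small ball. Moreover $\|\Psi(Ez_0)\|\le C|z_0|$. So $\Psi$ has a fixed point $w$ with $\|w\|\le C|z_0|$. From $\cG(w)=\cG(w_e)=0$ we get $\|\LL(w-w_e)\|_\FF\le o(1)\|w-w_e\|$. Now \eqref{apriori} yields \eqref{lip}.

Let $w'$ be any other solution starting at $z_0$. After multiplying by a cut-off in time, we may assume that $w'\in\EE$ and that $w'$ is a solution for small times. By \eqref{normal} at $t=0$ we have $w'-w\in\EE^0$. The function $w''=w'-S_s(w'-w)$ equals $w'$ on $(0,s)$, and it tends to $w$ as $s\to0$. For small $s$, the iterates $\Psi^k(w'')$ therefore converge to $w$. By causality they all equal $w'$ on $(0,s)$. This is local uniqueness. As it holds for every small initial state, $w'=w$ wherever both are defined.
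\end{proof}

\section{A Linear Estimate at Equilibria}

Let $\cT\subset Z$ be the finite-dimensional space of all $(0,c,h)$ with $h=c'+y_k\cdot\nu$ on $\Sigma_k$, where $c,c'\in\R$ and $y_k\in\R^n$. Assign to such an element the equilibrium with temperature $\theta_*+c$, radius $R+c'$, and centres shifted by $y_k$. This gives a smooth parameterization $\phi$ of $\cE$ near $0$, with $\phi(0)=0$ and $\phi'(0)={\rm id}$. We write $\|\cdot\|_2$ for the norm of $L_2(J\times\Omega)$, derivatives being taken in each phase.

\begin{lemma}\label{obs}
For each $\ve>0$ there is $C_\ve$ such that every $w\in\EE$ satisfies
\[
{\rm dist}_Z(z(a),\cT)\le\ve\|w\|+C_\ve\big(\|\LL w\|_\FF+\|D(v)\|_2+\|\nabla\vartheta\|_2\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $w_k$ with $\|w_k\|=1$ and ${\rm dist}(z_k(a),\cT)\ge\ve$ for which the bracket tends to $0$. Since $\EE$ is reflexive, we may assume $w_k\rightharpoonup w$. Then $\LL w=0$, $D(v)=0$ and $\nabla\vartheta=0$.

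We claim that $z(a)\in\cT$. On each component of $\Omega\setminus\Sigma$, the field $v(t)$ is a rigid motion. It vanishes in $G_2$ by the no-slip condition. In a ball of $G_1$, centred at $0$ say, $v=y+Bx$ with $B$ skew, and $Py+Bx=Pv=0$ on the sphere. Separating even and odd parts gives $y=0$ and $B=0$. So $v=0$.

By \eqref{L}, $\vartheta$ is now a constant, $h$ is independent of $t$, and $\varpi(t)$ is constant on each component. As $G_2$ is connected, the seventh equation shows that $\varpi(t)$ has the same value in all the balls. By the sixth equation, $\mathcal Ah$ is one constant on all of $\Sigma$. The kernel of $\mathcal A$ consists of the spherical harmonics of degree one, and the claim follows.

Finally, $t(w_k-w)\in{}_0\EE$, and
\[
\LL\big(t(w_k-w)\big)=t\,\LL w_k+\big(\rho(v_k-v),\,\rho\kappa_*(\vartheta_k-\vartheta),\,0,\dots,0,\,h_k-h\big).
\]
This tends to $0$ in $\FF$ by \eqref{compact}. Hence $t(w_k-w)\to0$ in $\EE$ by \eqref{apriori}. So $z_k(a)\to z(a)\in\cT$, a contradiction.
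\end{proof}

\section{Nonlinear Stability of Equilibria}

\noindent{\bf 1. Balance laws.} Along every solution, $|\Omega_1|$ and ${\sf E}$ are constant, and
\begin{equation}\label{entropy}
\frac{d}{dt}\Phi=\int_\Omega\Big(\frac{2\mu|D(u)|^2}{\theta}+\frac{d\,|\nabla\theta|^2}{\theta^2}\Big)dx .
\end{equation}
We recall the computation. Since $\int_\Gamma u_i\cdot\nu_\Gamma=0$, we have $\int_\Gamma V_\Gamma=-\rho_i^{-1}\int_\Gamma j$ for both $i$. As $\rho_1\ne\rho_2$, this forces $\int_\Gamma V_\Gamma=0$. Next, the transport theorem reads
\[
\frac{d}{dt}\int_\Omega\rho f=\int_\Omega\rho(\pd_t+u\cdot\nabla)f+\int_\Gamma\jp fj .
\]
For $f=\eta(\theta)$ it gives \eqref{entropy}, since the interface term $\jp\eta j-\jp{d\pd_{\nu_\Gamma}\theta}/\theta$ vanishes. For $f=|u|^2/2+\epsilon$ we have $\rho(\pd_t+u\cdot\nabla)f=\dv(Tu+d\nabla\theta)$. Using $\frac{d}{dt}|\Gamma|=-\int_\Gamma H_\Gamma V_\Gamma$ and $u_i\cdot\nu_\Gamma=V_\Gamma+j/\rho_i$, we find that $\frac{d}{dt}{\sf E}$ is the integral over $\Gamma$ of
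\begin{multline*}
V_\Gamma\big(\jp{1/\rho}j^2-\jp{T\nu_\Gamma\cdot\nu_\Gamma}-\sigma H_\Gamma\big)
+j\big(\jp\psi+\jp{1/2\rho^2}j^2-\jp{T\nu_\Gamma\cdot\nu_\Gamma/\rho}\big)\\
-\big(lj+\jp{d\pd_{\nu_\Gamma}\theta}\big).
\end{multline*}
All three brackets vanish.

\medskip
\noindent{\bf 2. One time step.} Let $\delta(z)$ be the distance in $Z$ from $z$ to $\cE$. For small $z$ it is attained at some $e$ with $|e|\le2|z|$.

\begin{lemma}\label{step}
There are $r,K,C>0$ such that every solution with $|z_0|\le r$ satisfies $|z(t)-z_0|\le C\delta(z_0)$ on $[0,a]$, and
\[
\delta(z(a))^2\le\tfrac12\delta(z_0)^2+K\big(\Phi(z(a))-\Phi(z_0)\big).
\]
\end{lemma}

\begin{proof}
Let $e=\phi(\zeta_0)$ be an equilibrium nearest to $z_0$. Put $\delta=\delta(z_0)$ and $\Theta=(\Phi(z(a))-\Phi(z_0))^{1/2}$. The first assertion follows from \eqref{lip}. Since $A-I$ is $o(1)$ in $C^1(\bar\Omega)$, we have
\[
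|D(v)-D(u)\circ\Xi|\le o(1)(|v|+|\nabla v|)
\]
pointwise. Also $\nabla\vartheta=A^{\sf T}(\nabla\theta)\circ\Xi$. So \eqref{entropy} and \eqref{lip} give
\[
\|D(v)\|_2+\|\nabla\vartheta\|_2\le C\Theta+o(1)\delta .
\]
Apply Lemma \ref{obs} to $w-w_e$. The point $\zeta\in\cT$ nearest to $z(a)-e$ satisfies $|\zeta|\le C\delta$ and
\[
|z(a)-e-\zeta|\le\big(C\ve+C_\ve\,o(1)\big)\delta+CC_\ve\Theta .
\]
Moreover $|\phi(\zeta_0+\zeta)-e-\zeta|\le o(1)\delta$, because $\phi'(0)={\rm id}$. Choosing first $\ve$ and then $r$ small, we obtain $\delta(z(a))\le\delta/2+C\Theta$. Squaring completes the proof.
\end{proof}

\noindent{\bf 3. The entropy deficit.} For small $z\in Z$, let $\bar z\in\cE$ be the equilibrium with the same centres as $e_*$ and with the same values of $|\Omega_1|$ and ${\sf E}$ as $z$. The volume determines its radius $\bar R$. Since $\epsilon'=\kappa>0$, the energy then determines its temperature $\bar\theta$. Both are $C^1$-functions of $z$. We define
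\[
\cD(z)=\Phi(\bar z)-\Phi(z).
\]
By {\bf 1}, $\bar z$ is constant along solutions, so $\cD$ decreases exactly as $\Phi$ increases. Equality of the volumes and of the energies gives
\begin{equation}\label{deficit}
\bar\theta\,\cD(z)=\int_\Omega\rho\Big(\frac{|u|^2}{2}+\int_{\bar\theta}^{\theta}\kappa(s)\Big(1-\frac{\bar\theta}{s}\Big)ds\Big)dx+\sigma\big(|\Gamma|-m|\pd B_{\bar R}|\big).
\end{equation}

\begin{lemma}\label{def}
For small $z$ we have $|\cD(z)|\le C\delta(z)^2$. If $m=1$, then $\cD(z)\ge0$. If $m\ge2$, there are arbitrarily small $z\in\cSM$ with $\cD(z)<0$.
\end{lemma}

\begin{proof}
The inner integral in \eqref{deficit} lies between $0$ and $C|\theta-\bar\theta|^2$. The functions $u\circ\Xi$ and $\theta\circ\Xi-\bar\theta$ are Lipschitz in $z$, in the supremum norm, and vanish on $\cE$. So they are $O(\delta(z))$. The last bracket in \eqref{deficit} is a smooth function of $h$ which vanishes on $\cE$. Its derivative vanishes on $\cE$ too, because there the first variation of either term is $(n-1)/\bar R$ times that of $|\Omega_1|$. This proves the bound.

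For $m=1$ the last bracket is nonnegative by the isoperimetric inequality.

For $m\ge2$ take $u=0$, $\theta=\theta_*$, and balls of slightly unequal radii with total volume $|G_1|$. This state lies in $\cSM$ and has the same entropy as $e_*$. Its area is smaller than $|\Sigma|$, since $s\mapsto s^{(n-1)/n}$ is strictly concave. So its energy is smaller than that of $e_*$, whence $\bar\theta<\theta_*$. As $\eta'>0$, we get $\Phi(\bar z)<\Phi(e_*)=\Phi(z)$.
\end{proof}

\noindent{\bf 4. Proof of Theorem \ref{main}.} Fix a small $r$. For a solution put
\[
z_k=z(ka),\qquad \delta_k=\delta(z_k),\qquad \cD_k=\cD(z_k),\qquad L_k=\delta_k^2+K\cD_k .
\]
As long as $|z_k|\le r$, the solution extends to time $(k+1)a$. By Lemmas \ref{step} and \ref{def},
\begin{equation}\label{iter}
L_{k+1}\le L_k-\tfrac12\delta_k^2,\qquad |L_k|\le C_1\delta_k^2,
\end{equation}
where we may take $C_1\ge1$. We draw two conclusions.

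{\bf (a)} \emph{If $|z_k|\le r$ for all $k$, then $\cD_k\ge0$ for all $k$.} Suppose that $\cD_i<0$. Then $C\delta_k^2\ge|\cD_k|\ge|\cD_i|$ for all $k\ge i$. So \eqref{iter} gives $L_k\to-\infty$, although $L_k$ is bounded.

{\bf (b)} \emph{As long as $|z_k|\le r$ and $\cD_k\ge0$, we have}
\begin{equation}\label{decay}
|z(t)-z_k|\le C\delta_k\le C\gamma^k\delta_0\quad\text{for }ka\le t\le(k+1)a,
\end{equation}
where $\gamma^2=1-1/(2C_1)$. Indeed, $\delta_k^2\le L_k$ and $L_{k+1}\le\gamma^2L_k$.

Summing \eqref{decay} gives $|z(t)|\le C|z_0|$. If \eqref{decay} holds for all $k$, then $z(t)$ converges exponentially fast. Since $\delta_k\to0$, the limit is an equilibrium with $m$ spheres.

Let $m=1$. Then $\cD\ge0$. If $|z_0|$ is small, the bound $|z(t)|\le C|z_0|$ shows by induction that $|z_k|\le r$ for all $k$. So the solution is global, $e_*$ is stable, and $z(t)$ converges to an equilibrium with one sphere.

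Let $m\ge2$. By (a) and Lemma \ref{def}, there are solutions which start arbitrarily near $e_*$ and leave the ball $|z|\le r$. So $e_*$ is unstable. A solution which stays in this ball is global by Proposition \ref{local}. By (a) and (b) it converges to an equilibrium with $m$ spheres.

Since $e_*\in\cE$ was arbitrary, (i) is proved. Applying (i) to the limits gives (ii) and (iii). \qed

\section{Convergence}

The same argument gives the convergence assertion of \cite[Theorem 6.2]{PSW}. The interface need not be connected.

\begin{corollary}
If the limit set in $\cSM$ of a global solution contains some $e_*\in\cE$, then the solution converges to $e_*$ in $\cSM$.
\end{corollary}

\begin{proof}
Let $z(t_k)\to e_*$ with $t_k\to\infty$. By the balance laws, the solution has the same phase volumes and energy as $e_*$, and its entropy never exceeds $\Phi(e_*)$. So $\cD\ge0$ whenever the solution is near $e_*$. Starting (b) at a large time $t_k$ gives $|z(t)|\le C|z(t_k)|$ for all $t\ge t_k$.
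\end{proof}

\section{Proof of Theorem \ref{maxreg}}

In this section the coefficients are constant in each phase, and we omit the stars.

\subsection{Known results}
In each of the following problems the solution is unique and depends continuously on the data.

\smallskip
\noindent{\bf (A)} \emph{The one-phase Stokes problem with outflow conditions} (\cite{BKP}; \cite[Sections 7.2, 7.3]{PS}). Let $G$ be $G_1$, $G_2$ or a half-space; in the last case $\Sigma=\pd G$. Consider
\begin{gather*}
\rho\pd_tv-\mu\Delta v+\nabla\varpi=f,\quad\dv v=g\ \text{ in }G,\qquad v(0)=v_0,\\
Pv=k,\quad T\nu\cdot\nu=s\ \text{ on }\Sigma,\qquad v=0\ \text{ on }\pd G\setminus\Sigma .
\end{gather*}
Let $f\in L_p$, $k\in P\YY_D^n$, $s\in\YY_N$, $v_0\in W^{2-2/p}_p$, and
\[
g\in\GG:=H^1_p(J;H^{-1})\cap L_p(J;H^1_p(G)),
\]
where $H^{-1}$ is the dual of $\{\varphi\in H^1_{p'}(G):\varphi|_\Sigma=0\}$. In the half-space we take $g=0$. If $\dv v_0=g(0)$, $Pv_0=k(0)$, and $v_0=0$ on $\pd G\setminus\Sigma$, there is a solution in $\XX^n\times\PP$.

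\smallskip
\noindent{\bf (B)} \emph{The heat equation} (\cite[Section 6.5]{PS}). The problem $\rho\kappa\pd_t\vartheta-d\Delta\vartheta=f$ with $\jp\vartheta=0$, $\jp{d\pd_\nu\vartheta}=g$, $\pd_\nu\vartheta|_{\pd\Omega}=0$ and $\vartheta(0)=\vartheta_0$ has a solution in $\XX$ if $f\in L_p$, $g\in\YY_N$, and $\vartheta_0\in W^{2-2/p}_p(\Omega\setminus\Sigma)$ satisfies the three boundary conditions at $t=0$.

\smallskip
\noindent{\bf (C)} \emph{The Poisson semigroup.} Let $N$ be the Dirichlet-to-Neumann operator of the Laplacian in the balls. It multiplies spherical harmonics of degree $k$ by $k/R$, so
\[
N+\tfrac{n-2}{2R}=\big(\tfrac{(n-2)^2}{4R^2}-\Delta_\Sigma\big)^{1/2}.
\]
Hence $-N$ generates an analytic semigroup in $L_p(\Sigma)$, and $N^k$ has domain $H^k_p(\Sigma)$. By the Da Prato--Grisvard theorem \cite{DG}, $N$ has maximal $L_p$-regularity in the real interpolation space $W^{2-1/p}_p(\Sigma)$. So for $c>0$, $f\in\YY_D$ and $h_0\in W^{3-2/p}_p(\Sigma)$, the problem $\pd_th+cNh=f$, $h(0)=h_0$, has a solution in $H^1_p(J;W^{2-1/p}_p)\cap L_p(J;W^{3-1/p}_p)$. Then $\pd_th=f-cNh\in\YY_D$, so $h\in\HH$.

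\smallskip
The operator $E$ is obtained at once. Extend the boundary values $Pv_{0,i}$ and $\jp{d\pd_\nu\vartheta_0}$ of $z_0$ to elements of $\YY_D$ and $\YY_N$, and solve (A), (B), (C) with all other right-hand sides zero.

The main step concerns the operator
\[
\cS(v,\varpi)=\big(\rho\pd_tv-\mu\Delta v+\nabla\varpi,\ \dv v,\ T_1\nu\cdot\nu,\ T_2\nu\cdot\nu,\ P\jp v,\ P\jp{T\nu}\big),
\]
defined for $(v,\varpi)\in{}_0\XX^n\times\PP$ with $v=0$ on $\pd\Omega$.

\begin{proposition}\label{stokes}
There is $a>0$ such that $\cS$ is an isomorphism onto
\[
L_p(J\times\Omega)^n\times{}_0\GG\times\YY_N^2\times P\,{}_0\YY_D^n\times P\,{}_0\YY_N^n .
\]
\end{proposition}

Injectivity is immediate. If $\cS(v,\varpi)=0$, testing with $v$ gives $\frac{d}{dt}\int\rho|v|^2\le0$. So $v=0$, and then $\varpi=0$.

By (A), applied in each phase, the first five components of $\cS$ can be prescribed. It remains to solve
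\begin{equation}\label{reduced}
\cS(v,\varpi)=(0,0,0,0,0,\zeta),\qquad \zeta\in P\,{}_0\YY_N^n .
\end{equation}

\subsection{Flat interface}
Let $a=1$, $\Omega=\R^n\ni(x,y)$ and $\Sigma=\{y=0\}$. We solve (A) on both sides with a common tangential velocity $k\in{}_0\YY_D^{n-1}$ and all other data zero. Take the Laplace transform in $t$ and the Fourier transform in $x$. Put $\tau=|\xi|$, $\omega=(\rho\lambda/\mu+\tau^2)^{1/2}$ and $\beta=i\xi\cdot\hat k$. For $y>0$ the solution is
\[
\hat\varpi=-2\mu\beta e^{-\tau y},\qquad
\hat v=e^{-\omega y}\big(\hat k,-\beta/\omega\big)+(i\xi,\pd_y)\,\frac{2\beta(e^{-\tau y}-e^{-\omega y})}{\omega^2-\tau^2},
\]
as substitution shows. For $y<0$ it is obtained by reflection. The jump of the tangential stress is $-\Lambda\hat k$, where
\[
\Lambda=\sum_{i=1,2}\mu_i\Big[\omega_iI+\Big(\frac{4}{\omega_i+\tau}-\frac1{\omega_i}\Big)\xi\otimes\xi\Big].
\]
On $\xi^\perp$ and on $\xi$, this matrix has the eigenvalues
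\[
\Lambda_\perp=\sum_i\mu_i\omega_i,\qquad
\Lambda_\parallel=\sum_i\mu_i\Big[\Big(\omega_i-\frac{\tau^2}{\omega_i}\Big)+\frac{4\tau^2}{\omega_i+\tau}\Big].
\]
Let ${\rm Re}\,\lambda\ge0$, $\tau\ge0$ and $(\lambda,\tau)\ne0$. Then ${\rm Re}\,\omega_i>0$ and $|\omega_i|\ge\tau$. Hence
\[
{\rm Re}\,(\omega_i-\tau^2/\omega_i)=(1-\tau^2/|\omega_i|^2)\,{\rm Re}\,\omega_i\ge0,
\]
and both eigenvalues have positive real part.

Thus $(\lambda+\tau^2)^{1/2}/\Lambda_\perp$ and $(\lambda+\tau^2)^{1/2}/\Lambda_\parallel$ are smooth on this set and homogeneous of degree zero in $(\lambda^{1/2},\tau)$. It follows that $M=(\lambda+\tau^2)^{1/2}\Lambda^{-1}$ satisfies the Marcinkiewicz conditions on ${\rm Re}\,\lambda=1$, so it is an $L_p$-multiplier. It commutes with translations. It is also causal, being bounded and holomorphic for ${\rm Re}\,\lambda>0$. Therefore $M$ is bounded on ${}_0\YY_N^{n-1}$.

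The Neumann-to-Dirichlet map $(\pd_t-\Delta_x)^{-1/2}$ of the heat equation is bounded from ${}_0\YY_N$ to ${}_0\YY_D$. So $k=-\Lambda^{-1}\zeta$ is bounded from ${}_0\YY_N^{n-1}$ to ${}_0\YY_D^{n-1}$, and it produces a solution of \eqref{reduced}. To justify the computation, first take $\zeta$ smooth, with compact support in $t>0$ and with spatial Fourier transform compactly supported in $\xi\ne0$. Then use density and the continuity in (A).

We have shown that the flat operator $\cS$, restricted to solenoidal fields, has a bounded right inverse on the data with second component zero.

\subsection{Spherical interface}
The scaling $(t,x)\mapsto(K^2t,Kx)$ preserves the problem. So, taking $a=K^{-2}$ with $K$ large, we may assume that $a=1$ and that $R$ is as large as we please. We may assume the same of the distances between the spheres and to $\pd\Omega$.

Let $B_1\subset B_2$ be the balls of radii $1$ and $2$ about a point of $\Sigma$. In suitable Cartesian coordinates, $\Sigma$ agrees in $B_2$ with a graph $y=\gamma(x)$, where $\gamma\in C_c^\infty(\R^{n-1})$ and $|\gamma|_{C^4}\le C/R$. Flatten this graph by $(x,y)\mapsto(x,y-\gamma(x))$, and replace $v=(v',v_n)$ by $(v',v_n-\nabla\gamma\cdot v')$. This preserves the divergence. Identify tangential vectors with their first $n-1$ components. Then the operator $\cS$ for the graph differs from the flat one by $O(1/R)$ in norm. By a Neumann series it also has a bounded right inverse on the data with second component zero.

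Let $\zeta$ be supported in $B_1$, and let $(v,\varpi)$ be the resulting solution of \eqref{reduced} for the graph. Choose $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Then, in $\Omega$,
\[
\cS(\chi v,\chi\varpi)=(0,0,0,0,0,\zeta)+\mathcal K\zeta .
\]
\emph{We claim that $\mathcal K$ is compact.} Its bulk components are $\varpi\nabla\chi-\mu[\Delta,\chi]v$ and $v\cdot\nabla\chi$. Its components on $\Sigma$ are smooth multiples of the traces of $v$, and the fifth component is zero. For test functions $\varphi$ vanishing on $\Sigma$ we have, in each phase,
\[
\int\rho\,\pd_t(v\cdot\nabla\chi)\,\varphi=-\int(\mu\nabla v-\varpi I):\nabla(\varphi\nabla\chi).
\]
So $\mathcal K\zeta$ is controlled by three norms over $B_2$: that of $v$ in $L_p(J;H^1_p)$, that of its traces in $\YY_N$, and that of $\varpi$ in $L_p$. The first two are compact by \eqref{compact}.

For the third, note that $\varpi(t)$ is harmonic on each side of the graph, and each side lies in a half-space. Since $\nabla\varpi(t)\in L_p$ and $p>n$, it grows sublinearly. By the Phragm\'en--Lindel\"of principle, $\varpi(t)$ and $\varpi(t)-\varpi(s)$ are bounded by their boundary values. As $\YY_N\hookrightarrow C^\alpha$, we obtain
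\[
|\varpi(t)|_\infty\le C\|\zeta\|_{\YY_N},\qquad |\varpi(t)-\varpi(s)|_\infty\le C|t-s|^\alpha\|\zeta\|_{\YY_N}.
\]
Together with the bound for $\nabla\varpi$, this gives compactness in $L_p(J\times B_2)$. The claim is proved.

A finite partition of unity on $\Sigma$, combined with (A), now gives a right inverse of $\cS$ modulo compact operators. So the range of $\cS$ is closed and of finite codimension. Hence the $\zeta$ for which \eqref{reduced} is solvable form a closed subspace of finite codimension. This subspace is invariant under $S_s$, because the pressure traces of a solution of \eqref{reduced} vanish at $t=0$. By Lemma \ref{shift} it is the whole space. This proves Proposition \ref{stokes}. \qed

\subsection{The height function}
We show that $\LL:{}_0\EE\to{}_0\FF$ is Fredholm of index zero. By \eqref{compact}, the two terms containing $l$ in \eqref{L} and the zero-order part of $\mathcal A$ are compact, so we drop them. The heat equation then splits off, and (B) applies to it.

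Since $\rho_1\ne\rho_2$, prescribing the sixth and seventh components amounts to prescribing
\[
T_i\nu\cdot\nu+\sigma\rho_i\Delta_\Sigma h/\jp\rho,\qquad i=1,2 .
\]
For $h\in{}_0\HH$, let $v[h]$ be the velocity given by Proposition \ref{stokes} for the normal stresses $s_i=-\sigma\rho_i\Delta_\Sigma h/\jp\rho\in\YY_N$, all other data being zero. Eliminating $(v,\varpi)$, we must show that
\begin{equation}\label{schur}
{}_0\HH\to\YY_D,\qquad h\mapsto\pd_th-\jp{\rho\,v[h]\cdot\nu}/\jp\rho,
\end{equation}
is Fredholm of index zero.

We can write down $v[h]$ up to a compact operator. By linearity it suffices to treat one sphere, say $|x|=R$. Let $q$ be the harmonic extension of $Nh$ to the ball, continued to the outside by its Kelvin transform. Expansion in spherical harmonics shows that on the sphere
\[
q=Nh,\qquad \pd_\nu q_1=-\Delta_\Sigma h-\tfrac{n-2}{R}q,\qquad \pd_\nu q_2=\Delta_\Sigma h .
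\]
With $b=(|x|^2-R^2)/2R$ put
\[
U=b\nabla q-q\nabla b,\qquad \Pi=2\mu\nabla b\cdot\nabla q .
\]
Differentiation gives, on each side,
\[
\dv U=-\tfrac nRq,\qquad \mu\Delta U-\nabla\Pi=\mu\tfrac{n-4}{R}\nabla q,\qquad D(U)=b\nabla^2q-\tfrac1Rq\,I .
\]
On the sphere, therefore,
\[
U=-q\nu,\qquad T(U,\Pi)\nu=-2\mu\big(\pd_\nu q+q/R\big)\nu .
\]

The following norms are taken over a bounded region on either side of the sphere. We have $q\in H^1_p(J;H^1_p)\cap L_p(J;H^2_p)$. Interior estimates for harmonic functions give $|b\nabla f|_p\le C|f|_p$, where $f$ is $q$ or one of its derivatives. So $(U,\Pi)$ has the regularity of $\XX^n\times\PP$, and $|U|_p\le C|q|_p$.

Multiply $(U,\Pi)$ by a cut-off which equals $1$ near the closed ball and vanishes near the other balls and near $\pd\Omega$. In phase $i$, multiply also by
\[
\alpha_i=(-1)^i\frac{\sigma\rho_i}{2\mu_i\jp\rho}.
\]
By the formulas above, $\cS$ maps the resulting pair to $(0,0,s_1,s_2,0,0)$ plus an error. This error is bounded by
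\[
C\|q\|_{H^1_p(J;L_p)\cap L_p(J;H^1_p)}\le C\|h\|_{\HH_*}.
\]
This includes the cut-off terms, which are supported away from the sphere, where $|q|_p$ controls all derivatives of $q$. By \eqref{compact} the error is compact in $h$. So Proposition \ref{stokes} yields $v_i[h]\cdot\nu=-\alpha_iNh$ up to a compact operator ${}_0\HH\to\YY_D$.

Consequently \eqref{schur} is a compact perturbation of
\[
\pd_t+cN,\qquad c=\frac{\jp{\rho\alpha}}{\jp\rho}=\frac{\sigma}{2\jp\rho^2}\Big(\frac{\rho_1^2}{\mu_1}+\frac{\rho_2^2}{\mu_2}\Big)>0 .
\]
This operator is an isomorphism by (C). Thus $\LL$ is Fredholm of index zero.

The kernel of $\LL$ in ${}_0\EE$ is finite-dimensional. It lies in $\EE^0$ by the last line of \eqref{L}, and it is invariant under $S_s$. By Lemma \ref{shift} it is trivial. Hence $\LL$ is an isomorphism, and Theorem \ref{maxreg} is proved. \qed

\end{document}
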